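\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\B{\mathbb{R}^n}
\def\R{\mathbb{R}_+^{n+1}}
\def\s{(-\Delta)^s}
\def\l{\lambda}
\def\e{\varepsilon}
\def\vt{\vartheta}
\def\hg{\hat\gamma}
\def\ho{\hat\omega}
\def\C{\mathcal{C}}
\def\Err{\mathcal{R}}

\begin{document}
\title[Fractional Lane-Emden system]{The Joseph-Lundgren curve for stable solutions to a non-local Lane-Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-local Lane-Emden system
\[
\s u=v^p,\qquad \s v=u^q\quad\mathrm{in}\quad\B,
\]
with $s\in(0,1)$, $p,q\geq1$ and $pq>1$. We prove that a positive stable solution exists if and only if $(p,q)$ lies on or above the fractional Joseph-Lundgren curve. No symmetry, boundedness or asymptotic homogeneity is assumed. Below the curve we also obtain a universal pointwise estimate, and the boundedness of extremal solutions in every bounded $C^{1,1}$ domain.
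\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Hamiltonian system
\begin{equation}\label{le}
\s u=v^p,\qquad \s v=u^q,
\end{equation}
where, throughout,
\[
n\geq1,\qquad s\in(0,1),\qquad p\geq q\geq1,\qquad pq>1.
\]
The operator $\s$ has Fourier symbol $|\xi|^{2s}$, and $L_s(\B)$ is the space of functions integrable against $(1+|x|)^{-n-2s}$. By a solution in an open set $\Omega\subseteq\B$ we mean a pair $u,v\in L_s(\B)\cap C^2(\Omega)$, non-negative in all of $\B$, which satisfies \eqref{le} in $\Omega$. Following \cite{mo,cdg}, we call it stable in $\Omega$ if there are non-negative $\phi,\psi\in L_s(\B)\cap C^2(\Omega)$, positive in $\Omega$, such that
\begin{equation}\label{stable}
\s\phi\geq pv^{p-1}\psi,\qquad \s\psi\geq qu^{q-1}\phi\quad\text{in }\Omega.
\end{equation}

For $s=1$, Farina \cite{fa} classified the stable solutions of the scalar equation below the Joseph-Lundgren exponent. D\'avila-Dupaigne-Wang-Wei \cite{ddww} settled the biharmonic case $q=1$ by means of a monotonicity formula. Chen-Dupaigne-Ghergu \cite{cdg} found the curve in the $(p,q)$ plane that governs radial stable solutions. Dupaigne-Ghergu-Hajlaoui \cite{dgh} showed that the same curve governs asymptotically homogeneous ones, and they excluded positive stable solutions for $n\leq10$. See \cite{co,hhm,hz} for related results.

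For $s\in(0,1)$ the sharp results known to us concern a single equation. D\'avila-Dupaigne-Wei \cite{ddw} treated powers, Hyder-Yang \cite{hy} the exponential, and Xiao \cite{xi} recently treated general convex nonlinearities. For \eqref{le}, the subcritical case is the subject of the fractional Lane-Emden conjecture, for which we refer to Mei-Wei \cite{mw}. Liouville theorems for stable solutions were proved by Duong-Nguyen \cite{dn} and Hajlaoui \cite{ha}. Extremal solutions were studied by Fazly \cite{fz}, who left the optimal dimension as an open problem. These three works use Moser-type estimates, which lead to upper bounds on the ratio $n/s$ and so cover no dimension when $s$ is small. To our knowledge the sharp range for $p\neq q$ has not been determined for any $s\in(0,1)$.

To describe this range we set
\begin{equation*}
\alpha=\frac{2s(p+1)}{pq-1},\quad \beta=\frac{2s(q+1)}{pq-1},\quad \gamma=\alpha-\beta\in[0,2s],\quad k=n-2s,\quad \delta=\frac{k-\alpha-\beta}{2}.
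\end{equation*}
The system is supercritical exactly when $\delta>0$. For $0<a<k$ one has
\begin{equation}\label{lambda}
\s|x|^{-a}=\l(a)|x|^{-a-2s},\qquad
\l(a)=\l(k-a)=2^{2s}\frac{\Gamma(\frac{a+2s}{2})\Gamma(\frac{n-a}{2})}{\Gamma(\frac a2)\Gamma(\frac{k-a}{2})}.
\end{equation}
Thus for $\delta>0$ there is a singular solution
\begin{equation}\label{singular}
(u_*,v_*)=(a_0|x|^{-\alpha},b_0|x|^{-\beta}),\qquad \l(\alpha)a_0=b_0^p,\quad \l(\beta)b_0=a_0^q.
\end{equation}
It is stable in $\B\setminus\{0\}$ if $\Lambda\leq H$ (see Subsection \ref{s-exist}), where
\begin{equation*}
\Lambda=\sqrt{pq\,\l(\alpha)\l(\beta)},\qquad H=\l\Big(\frac{k-\gamma}{2}\Big)=\l(\alpha+\delta)=\l(\beta+\delta).
\end{equation*}
The equation $\Lambda=H$ defines the fractional Joseph-Lundgren curve. We say that $(p,q)$ lies below it if
\begin{equation}\label{below}
\delta\leq0,\qquad\text{or}\qquad \delta>0\ \text{ and }\ \Lambda>H.
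\end{equation}
By Lemma \ref{lem-J}, this is a condition of the form $n<n_*(s,p,q)$, and it holds for all $p,q$ whenever the singular solution of $\s u=e^u$ is unstable. By the computations of \cite{ro}, recalled in \cite{hy}, this covers
\begin{enumerate}
\item[(1).] $n\leq7$ and every $s\in(0,1)$;
\item[(2).] $n=8$ and $s>0.28206\ldots$;
\item[(3).] $n=9$ and $s>0.63237\ldots$.
\end{enumerate}

Our main result is the following.

\begin{theorem}\label{th1}
If \eqref{below} holds, then $(0,0)$ is the only solution of \eqref{le} which is stable in $\B$. If \eqref{below} fails, then \eqref{le} has a smooth positive radial solution which is stable in $\B$.
\end{theorem}

The non-existence part follows from a local estimate.

\begin{theorem}\label{th2}
Assume \eqref{below}. There is $C=C(n,s,p,q)$ such that every solution of \eqref{le} which is stable in a ball $B(x_0,R)$ satisfies
\[
u(x_0)\leq CR^{-\alpha},\qquad v(x_0)\leq CR^{-\beta}.
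\]
\end{theorem}

The same proof works up to the boundary. Given a bounded $C^{1,1}$ domain $\Omega$ and $c_0>0$, consider
\begin{equation}\label{dir}
\s u=\mu(1+v)^p,\quad \s v=c_0\mu(1+u)^q\quad\text{in }\Omega,\qquad u=v=0\quad\text{in }\B\setminus\Omega.
\end{equation}
Let $\mu^*\in(0,\infty)$ be the supremum of those $\mu$ for which \eqref{dir} has a bounded non-negative solution. For $0<\mu<\mu^*$, monotone iteration gives a minimal solution $(u_\mu,v_\mu)$. It increases with $\mu$ and belongs to $C^s(\B)\cap C^\infty(\Omega)$; see \cite{mo,rs1,rs2,fz}. Its limit as $\mu\uparrow\mu^*$ is the extremal solution.

\begin{theorem}\label{th3}
If \eqref{below} holds, then the extremal solution of \eqref{dir} is bounded.
\end{theorem}

The range in Theorem \ref{th2} is optimal, by Theorem \ref{th1}. We do not claim that \eqref{dir} has an unbounded extremal solution when \eqref{below} fails.

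We work with the Caffarelli-Silvestre extension \cite{cs}. Write $X=(x,y)\in\R$ and $dm=\kappa_s^{-1}y^{1-2s}dxdy$, where $\kappa_s=\frac{\Gamma(1-s)}{2^{2s-1}\Gamma(s)}$. If $w\in L_s(\B)\cap C^2(\Omega)$, its extension $\overline w$ is continuous and locally in $H^1(dm)$ on $\R\cup\Omega$. Moreover
\begin{equation}\label{ext}
\int_{\R}\nabla\overline w\cdot\nabla\Phi\,dm=\int_{\Omega}\Phi\,\s w\,dx
\end{equation}
for all bounded $\Phi\in H^1(dm)$ with compact support in $\R\cup\Omega$.

Let us outline the proof. Our starting point is the argument by which Hyder and Yang rule out homogeneous solutions \cite[Theorem 4.1]{hy}; compare \cite{ddw}. The equation prescribes the average of the potential over logarithmic scales. Stability, tested on truncations of $|x|^{-k/2}$, bounds the same average by the Hardy constant. In \cite{hy} a monotonicity formula reduces the general case to the homogeneous one. We have no such formula for \eqref{le}, so we make the comparison directly, for arbitrary solutions, in logarithmic polar coordinates. As in \cite{dgh}, we use the powers $\frac{q+1}2$ and $\frac{p+1}{2}$ of the quotients by the singular solution.

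The difficulty is that the usual scalar consequence of \eqref{stable}, found in \cite{co,dfs}, leads to the Hardy constant $\l(k/2)$. This is larger than $H$ when $p\neq q$. In \cite{dgh}, where $s=1$, the missing amount is recovered for homogeneous solutions and is otherwise taken as a hypothesis. Here we keep the term $|\nabla\log(\overline\phi/\overline\psi)|^2$ in Picone's identity, and we use this logarithm as the phase of a complex-valued function. The dangerous first order term then becomes a bilinear expression in the real and imaginary parts of that function. The imaginary part is controlled by its trace, and its trace by the potential.

Section 2 collects integral estimates and inequalities between the constants. Section 3 contains the main inequality. The three theorems are proved in Section 4.

\bigskip
\begin{center}
Notations:
\end{center}
\begin{enumerate}
\item[$B_R$] \quad the ball of $\B$ with center $0$ and radius $R$, identified with $B_R\times\{0\}$.
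\item[$B_R^+$] \quad the half-ball $\{X\in\m{}\R:|X|<R\}$, where $y>0$ on $\R$.
\item[$\omega$] \quad the number $\alpha+\beta+2s=\alpha(q+1)=\beta(p+1)$.
\item[$\ho,\hg$] \quad the ratios $\omega/s$ and $\gamma/s$; thus $0\leq\hg\leq2$ and $\ho>2+\hg$.
\item[$\Sigma$] \quad the number $\frac{4pq}{(p+1)(q+1)}=\frac{(\ho+2)^2-\hg^2}{\ho^2}\geq1+\frac4{\ho}$.
\item[$H_0$] \quad the Hardy constant $\l(k/2)$.
\item[$C$] \quad a positive constant depending only on $n,s,p,q$, unless otherwise stated.
\end{enumerate}

\section{Preliminary estimates}

\subsection{Integral estimates}

\begin{lemma}\label{lem-L1}
Every solution of \eqref{le} in $B_2$ satisfies $\int_{B_1^+}(\overline u+\overline v)\,dm\leq C$.
\end{lemma}

\begin{proof}
Fix $0\leq\xi\in C_c^\infty(B_1)$ with integral one, and put $W=(1+|x|)^{-n-2s}$. The continuous function $\s\xi$ is negative on $\{\xi=0\}$ and comparable to $-W$ near infinity. Hence $\s\xi\leq C\xi-C^{-1}W$ in $\B$. Testing \eqref{le} with $\xi$ gives
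\[
\int v^p\xi+C^{-1}\int uW\leq C\int u\xi,\qquad \int u^q\xi+C^{-1}\int vW\leq C\int v\xi.
\]
By Jensen's inequality and $pq>1$, the right-hand sides are bounded. So $\int(u+v)W\leq C$, and the Poisson formula for the extension yields the claim.
\end{proof}

\begin{lemma}\label{lem-picone}
Let $A,B\geq0$ be continuous in $\Omega$. Let $\phi,\psi\in L_s(\B)\cap C^2(\Omega)$ be non-negative, positive in $\Omega$, and such that $\s\phi\geq A\psi$ and $\s\psi\geq B\phi$ in $\Omega$. Put $h=\log(\overline\phi/\overline\psi)$. Then
\[
\frac14\int_{\R}\xi^2|\nabla h|^2dm+\frac12\int_\Omega\xi^2\big(Ae^{-h}+Be^h\big)dx\leq\int_{\R}|\nabla\xi|^2dm
\]
for every $\xi\in H^1(dm)\cap C_c(\overline{\R})$ which vanishes on $\B\setminus\Omega$.
\end{lemma}

\begin{proof}
Replacing $\xi$ by $(|\xi|-\e)_+$ and using Fatou's lemma, we may assume that $\xi$ has compact support in $\R\cup\Omega$. Apply \eqref{ext} to $\phi$ with $\Phi=\xi^2/\overline\phi$ and to $\psi$ with $\Phi=\xi^2/\overline\psi$, and take the mean. With $Y=\frac12\nabla\log(\overline\phi\,\overline\psi)$ we get
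\[
\frac12\int_\Omega\xi^2\big(Ae^{-h}+Be^h\big)dx\leq\int_{\R}\Big(2\xi\nabla\xi\cdot Y-\xi^2|Y|^2-\frac14\xi^2|\nabla h|^2\Big)dm.
\]
It remains to use $2\xi\nabla\xi\cdot Y-\xi^2|Y|^2\leq|\nabla\xi|^2$.
\end{proof}

We isolate the properties that will be used. Allowing subsolutions, and a small loss in the stability inequality, lets us treat boundary points in Theorem \ref{th3}.

\begin{definition}\label{def}
Let $0<\vt\leq1$. A pair of non-negative functions $u,v\in C(\overline{B_R^+})\cap H^1(B_R^+,dm)$ is \emph{$\vt$-admissible} in $B_R^+$ if the following two conditions hold. In both, test functions are bounded, belong to $H^1(B_R^+,dm)$ and vanish near $\{|X|=R\}$.
\begin{enumerate}
\item[(i)] For every test function $\Phi\geq0$,
\begin{equation}\label{sub}
\int_{B_R^+}\nabla u\cdot\nabla\Phi\,dm\leq\int_{B_R}v^p\Phi\,dx,\qquad
\int_{B_R^+}\nabla v\cdot\nabla\Phi\,dm\leq\int_{B_R}u^q\Phi\,dx.
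\end{equation}
\item[(ii)] Let $\mathcal O=B_R^+\cup(B_R\cap\{u+v>0\})$. There is $h\in C(\mathcal O)\cap H^1_{\mathrm{loc}}(\mathcal O,dm)$ such that
\begin{equation}\label{stab}
\frac14\int_{B_R^+}\xi^2|\nabla h|^2dm+\frac\vt2\int_{B_R\cap\mathcal O}\xi^2\big(pv^{p-1}e^{-h}+qu^{q-1}e^h\big)dx\leq\int_{B_R^+}|\nabla\xi|^2dm
\end{equation}
for every test function $\xi\in C(\overline{B_R^+})$ which vanishes on $B_R\setminus\mathcal O$.
\end{enumerate}
\end{definition}

By \eqref{ext} and Lemma \ref{lem-picone}, the extension of a stable solution in $B_2$ is $\vt$-admissible in $B_1^+$ for every $\vt\leq1$. Admissibility passes to smaller half-balls centered on $B_R$. It is preserved by the scaling $(r^\alpha u(rX),r^\beta v(rX))$, under which $h$ becomes $h(rX)+\gamma\log r$. By Fubini's theorem it is also preserved when we add horizontal variables on which $u,v,h$ do not depend.

We recall two results from \cite{fks} for the $A_2$ weight $|y|^{1-2s}$. First, there is $j>1$ such that $\|w\|_{L^{2j}(dm)}\leq C\|\nabla w\|_{L^2(dm)}$ for all test functions $w$ on $B_1^+$. Second, suppose that $w\geq0$ is continuous and $\int\nabla w\cdot\nabla\Phi\,dm\leq0$ for all test functions $\Phi\geq0$ on $B_\rho^+$. Then
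\begin{equation}\label{mean}
w(0)^2\leq\frac{C}{m(B_\rho^+)}\int_{B_\rho^+}w^2dm.
\end{equation}
Both statements are obtained from their interior versions by even reflection.

\begin{lemma}\label{lem-L2}
Assume $\vt\Sigma>1$. If $(u,v)$ is $\vt$-admissible in $B_1^+$ and $\int_{B_1^+}(u+v)\,dm\leq L$, then
\[
\int_{B^+_{3/4}}(u^{q+1}+v^{p+1})\,dm\leq C(n,s,p,q,\vt,L).
\]
\end{lemma}

\begin{proof}
Put $f=u^{\frac{q+1}{2}}$, $g=v^{\frac{p+1}2}$ and $F=f+g$. For a smooth test function $\xi$ let $X_1,X_2,E$ be the $L^2(dm)$ norms of $\xi\nabla f$, $\xi\nabla g$, $F\nabla\xi$, and let $I=\int_{B_1}u^qv^p\xi^2dx$. Testing \eqref{sub} with $u^q\xi^2$ and $v^p\xi^2$ gives
\[
\frac{4q}{(q+1)^2}X_1^2\leq I+CX_1E,\qquad\frac{4p}{(p+1)^2}X_2^2\leq I+CX_2E.
\]
The parenthesis in \eqref{stab} is at least $2\sqrt{pq}\,u^{\frac{q-1}2}v^{\frac{p-1}2}$. So \eqref{stab}, tested with $f\xi$ and $g\xi$, and the Cauchy-Schwarz inequality give
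\[
\vt\sqrt{pq}\,I\leq(X_1+E)(X_2+E).
\]
Since $\frac{4q}{(q+1)^2}\cdot\frac{4p}{(p+1)^2}\cdot\vt^2pq=\vt^2\Sigma^2>1$, these inequalities imply $X_1+X_2\leq CE$.

Take $\xi=\xi_0^l$, where $0\leq\xi_0\leq1$ is a cut-off function equal to one on $B^+_{3/4}$. Let $r=\frac2{p+1}$, so that $F^r\leq C(1+u+v)$. Define $b\in(0,1/j)$ by $2=2jb+r(1-b)$, and fix $l$ with $l-1\geq ljb$. By the Sobolev and H\"older inequalities,
\[
\Big(\int(F\xi)^{2j}dm\Big)^{1/j}\leq C\int F^2\xi_0^{2l-2}dm\leq C\Big(\int(F\xi)^{2j}dm\Big)^{b}\Big(\int_{B_1^+}F^rdm\Big)^{1-b}.
\]
As $b<1/j$, the lemma follows.
\end{proof}

\subsection{The constants}
For $x>0$ let $\ell(x)=\log\frac{\Gamma(x+s)}{\Gamma(x)}$. Then
\[
\ell'(x)=\int_0^\infty e^{-xt}W(t)\,dt,\qquad W(t)=\frac{1-e^{-st}}{1-e^{-t}}\in(0,1).
\]
Hence $\ell$ is increasing and concave, while $\ell(x)-\log x$ is decreasing and convex. We have $\l(a)=2^{2s}e^{\ell(a/2)+\ell((k-a)/2)}$ and $\ell(x+1)=\ell(x)+\log\frac{x+s}x$. Also
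\[
p=\frac{\alpha+2s}{\beta},\qquad q=\frac{\beta+2s}\alpha,\qquad k-\alpha=\beta+2\delta,\qquad k-\beta=\alpha+2\delta.
\]
For $\delta>0$ these identities give
\begin{equation}\label{J}
\log\frac{\Lambda^2}{H^2}=J\Big(\frac\alpha2,\delta\Big)+J\Big(\frac\beta2,\delta\Big),\qquad J(x,\delta)=\ell(x+\delta)+\ell(x+1)-2\ell\Big(x+\frac\delta2\Big).
\end{equation}

\begin{lemma}\label{lem-J}
There is $\delta_*=\delta_*(s,p,q)>2$ such that \eqref{below} is equivalent to $\delta<\delta_*$, that is, to $n<\omega+2\delta_*$. Moreover, \eqref{below} holds for all $p,q$ if $n\leq2s$, or if $n>2s$ and
\begin{equation}\label{gelfand}
\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}2)}>\frac{\Gamma^2(\frac{n+2s}4)}{\Gamma^2(\frac{n-2s}4)}.
\end{equation}
\end{lemma}

\begin{proof}
The function $J(x,\cdot)$ is strictly decreasing and positive on $(0,2]$. It tends to $-\infty$, because $\ell(x)=s\log x+o(1)$ at infinity. This proves the first claim.

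If $n\leq2s$ then $\delta<0$. Condition \eqref{gelfand} says that $J(0,k/2)>0$, so it implies $J(0,\delta)>0$ for $0<\delta<k/2$. Now
\[
J(x,\delta)=\int_0^\infty e^{-xt}e^{-\delta t/2}\Big(2-e^{-\delta t/2}-e^{(\delta/2-1)t}\Big)\frac{W(t)}t\,dt.
\]
The parenthesis is concave in $t$ and vanishes at $0$. It therefore changes sign at most once, from positive to negative. Since $e^{-xt}$ is non-increasing in $t$, we get $J(x,\delta)>0$ for all $x\geq0$.
\end{proof}

For $\delta>0$ we also define
\begin{equation*}
\sigma_1=\frac{4q\Lambda}{(q+1)^2\l(\alpha)},\qquad \sigma_2=\frac{4p\Lambda}{(p+1)^2\l(\beta)},\qquad \iota=\frac{s}{\alpha+2s},\qquad z=\frac\gamma\omega\leq\frac12.
\end{equation*}

\begin{lemma}\label{lem-const}
Assume $\delta\geq1$.
\begin{enumerate}
\item[(i)] If $\delta\leq4s$, then $\Lambda>H_0$.
\item[(ii)] The following quadratic form in $(Y_1,Y_2)$ is positive definite:
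\begin{equation}\label{form}
\frac{\sigma_1}2|Y_1|^2+\frac{(1-\iota)\sigma_2}{2}|Y_2|^2-\Big(1+\frac{6z}5\Big)\Big|\frac{Y_1+Y_2}2\Big|^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The numbers $\frac\alpha2,\frac{k-\alpha}2,\frac\beta2,\frac{k-\beta}2$ have mean $\frac k4$. By the convexity of $\ell(x)-\log x$,
\[
\frac{\Lambda^2}{H_0^2}\geq\frac{pq\,\alpha\beta(k-\alpha)(k-\beta)}{(k/2)^4}=\frac{\big((x+2)^2-b\big)\big((x+2d)^2-b\big)}{(x+d)^4},
\]
where $x=\frac{\alpha+\beta}{2s}$, $d=\frac\delta s\in[1,4]$ and $b=\frac{\hg^2}4\leq\min\{1,x^2\}$. The square root of the last numerator is concave in $d$, and $(x+d)^2$ is convex. So it suffices to show that the quotient exceeds one at $d=1$ and $d=4$.

At $d=1$ this is clear. At $d=4$ the numerator minus the denominator is at least
\[
4x^3+36x^2+64x-b(2x^2+20x+68).
\]
For $x\geq1$ this is positive because $b\leq1$. For $x\leq1$ it is positive because the subtracted term is at most $90x^2$.

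(ii) We have $\sigma_1=\Sigma\varrho$ and $\sigma_2=\Sigma/\varrho$, where
\[
\log\varrho^2=\Big[\ell\Big(\frac\alpha2+\delta\Big)-\ell\Big(\frac\beta2+\delta\Big)\Big]-\Big[\ell\Big(\frac\alpha2+1\Big)-\ell\Big(\frac\beta2+1\Big)\Big].
\]
Concavity and $\delta\geq1$ give $\varrho\leq1$. The first bracket is non-negative and $\ell(x)-\log x$ decreases, so
\[
\varrho^2\geq\frac{\beta+2}{\alpha+2}\geq\frac{\beta+2s}{\alpha+2s}=\frac{\ho+2-\hg}{\ho+2+\hg}.
\]
Using $\hg\leq2$ and $\hg\leq(\ho+4)/4$, we obtain
\[
\frac12\Big(\varrho+\frac1\varrho\Big)\leq\Big(1+\frac{\hg^2}{(\ho+2)^2-\hg^2}\Big)^{1/2}\leq1+\frac{\hg^2}{2\ho(\ho+4)}\leq1+\frac z8.
\]
Also $\frac{\iota}{2(1-\iota)}=\frac1{\ho(1+z)}$. Since $z\leq\frac12$ and $z\leq\frac2{\ho}$,
\begin{align*}
\frac12\Big(1+\frac{6z}5\Big)\Big(\frac1\varrho+\frac{\varrho}{1-\iota}\Big)
&\leq\Big(1+\frac{6z}5\Big)\Big(1+\frac z8+\frac1{\ho(1+z)}\Big)\\
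&\leq1+\frac{7z}5+\frac{16}{15\ho}\leq1+\frac{58}{15\ho}<\Sigma.
\end{align*}
By the Cauchy-Schwarz inequality, this implies that \eqref{form} is positive definite.
\end{proof}

\section{An estimate on the cylinder}
In this section we assume that $\delta\geq1$ and $\Lambda>H$.

Write $X=e^t\theta$, with $(t,\theta)$ in the half-cylinder $\C=\mathbb R\times\mathbb S^n_+$. We equip $\C$ with the product metric and the measure $d\nu=\kappa_s^{-1}\theta_{n+1}^{1-2s}d\theta dt$. We abbreviate $\int=\int_{\C}d\nu$, and $\int_\partial$ denotes integration over $\mathbb R\times\mathbb S^{n-1}$ with the standard measure. Then $\int_{\R}\nabla w\cdot\nabla\Phi\,dm=\int e^{kt}\nabla w\cdot\nabla\Phi$, the gradients on the right being those of $\C$.

For $0<a<k$ the extension of $|x|^{-a}$ has the form $e^{-at}\Theta_a(\theta)$; compare \cite{fl}. The function $\Theta_a$ is continuous and positive on the closed hemisphere, equals one on its boundary, and has finite weighted energy. By \eqref{lambda} and \eqref{ext},
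\begin{equation}\label{theta}
\int\big(\nabla\Theta_a\cdot\nabla w+a(k-a)\Theta_aw\big)=\l(a)\int_\partial w
\end{equation}
for bounded $w\in H^1(d\nu)$ with compact support. Testing the difference of two such equations with $(\Theta_b-\Theta_a)_+$ on the hemisphere shows that
\begin{equation}\label{order}
\Theta_a\geq\Theta_b\quad\text{if}\quad a(k-a)\leq b(k-b).
\end{equation}
Replacing $w$ by $\Theta_aw^2$ in \eqref{theta} gives the ground state identity
\begin{equation}\label{ground}
\int\big(|\nabla(\Theta_aw)|^2+a(k-a)\Theta_a^2w^2\big)=\int\Theta_a^2|\nabla w|^2+\l(a)\int_\partial w^2.
\end{equation}
In particular, with $\Theta=\Theta_{(k-\gamma)/2}$ and $H_1=\frac{k^2-\gamma^2}4$,
\begin{equation}\label{poincare}
H_1\int\Theta^2w^2\leq\int\Theta^2|\nabla w|^2+H\int_\partial w^2.
\end{equation}

Given an admissible pair $(u,v)$ in $B_R^+$, we define functions on $\C\cap\{t<\log R\}$ by
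\begin{equation*}
u=a_0e^{-\alpha t}\Theta_\alpha U,\quad v=b_0e^{-\beta t}\Theta_\beta V,\quad f=U^{\frac{q+1}2},\quad g=V^{\frac{p+1}2},\quad\zeta=\frac{f+g}2.
\end{equation*}
The singular solution corresponds to $f=g=1$, and $\zeta^2$ is comparable to $|X|^\omega(u^{q+1}+v^{p+1})$.

\begin{proposition}\label{prop-main}
There is $\vt=\vt(n,s,p,q)\in(1/\Sigma,1)$ with the following property. If $(u,v)$ is $\vt$-admissible in $B_R^+$, then
\begin{equation}\label{main}
\int\chi^2\zeta^2\leq C\int(\chi')^2\zeta^2
\end{equation}
for every Lipschitz function $\chi=\chi(t)$ with compact support in $(-\infty,\log R)$.
\end{proposition}

We first prove the pointwise inequality that controls the boundary terms. Set
\begin{equation*}
\tau=\frac{\hg}{16},\qquad c=\frac{2\gamma}\omega,\qquad b(V)=\min\Big\{\frac12,\ \frac14\big(V^{-2s/\beta}-1\big)_+\Big\},\qquad b(0)=\frac12.
\end{equation*}

\begin{lemma}\label{lem-alg}
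Let $U,V\geq0$ be numbers, not both zero, and define $f,g,\zeta$ as above. For every $\eta\in\mathbb R$,
\begin{multline}\label{alg}
\frac{\zeta^2}2\big(V^{p-1}e^{-\eta}+U^{q-1}e^\eta\big)+\frac{f^2+g^2}2-U^qV^p+b(V)\big(g^2-U^qV^p\big)\\
\geq\zeta^2\Big(1+\min\Big\{\frac13,\ \tau(\eta-c\log\zeta)^2\Big\}\Big).
\end{multline}
\end{lemma}

\begin{proof}
By continuity we may assume $U,V>0$. Put $e_1=\frac{2-\hg}{\ho}$ and $e_2=\frac{2+\hg}{\ho}$. These numbers lie in $[0,1)$, and $U^{\frac{q-1}2}=f^{e_1}$, $V^{\frac{p-1}{2}}=g^{e_2}$, $c=e_2-e_1$. Write
\[
f=\zeta(1+x),\quad g=\zeta(1-x),\quad r=\frac fg,\quad w=f^{e_1}g^{e_2},\quad\kappa=\eta-\log\frac{g^{e_2}}{f^{e_1}},\quad b=b(V).
\]
Then $U^qV^p=wfg$ and $V^{-2s/\beta}=r^{e_1}/w$. The left-hand side of \eqref{alg} equals
\[
\zeta^2\big(1+w(\cosh\kappa-1)+(1+w)x^2+T\big),\qquad T=b(1-x)^2(1-wr).
\]
It therefore suffices to bound
\[
S=\frac w2\kappa^2+(1+w)x^2+T
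\]
from below by the minimum in \eqref{alg}.

If $x^2\geq\frac13$, then $b\leq\frac12$ gives $S\geq x^2+w\big(x^2-b(1-x^2)\big)\geq\frac13$, and we are done.

Let $x^2<\frac13$ and put $Q=\kappa^2+3x^2$. In this range $|\log(1\pm x)|\leq\frac32|x|$. Hence
\[
|\eta-c\log\zeta|=\big|\kappa+e_2\log(1-x)-e_1\log(1+x)\big|\leq|\kappa|+\frac{6}{\ho}|x|.
\]
Since $\hg/\ho^2\leq\hg/(2+\hg)^2\leq\frac18$, we deduce
\[
\tau(\eta-c\log\zeta)^2\leq\frac{\hg}{16}\Big(1+\frac{12}{\ho^2}\Big)Q\leq\frac7{32}Q\leq\frac29Q.
\]
It remains to prove $S\geq\min\{\frac29Q,\frac13\}$. This holds whenever
\begin{equation}\label{AB}
S\geq A_1Q+A_0,\qquad\text{with }A_0,A_1\geq0\text{ and }\tfrac32A_1+A_0\geq\tfrac13.
\end{equation}
We shall use the identity
\begin{equation}\label{id}
\frac14\Big(\frac rw-1\Big)(1-x)^2(1-wr)=\frac{(1-x^2)(1-w)^2}{4w}-x^2.
\end{equation}

\emph{Case 1: $w\geq\frac23$.} Suppose $T<0$. Then $b>0$ and $wr>1$, so $r^{-1}<w<r^{e_1}$. This forces $r>1$, and hence $b\leq\frac14(\frac rw-1)$. By \eqref{id} we get $T\geq-x^2$, which is also true when $T\geq0$. Thus $S\geq\frac w3Q\geq\frac29Q$.

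\emph{Case 2: $w<\frac23$, and either $x\geq0$ or $b=\frac12$.} Here $b\geq\min\{\frac12,\frac{1-w}{4w}\}$. The quantity
\[
S-\frac w2Q-b\Big(\frac23-w\Big)=\Big(1-\frac w2+bw\Big)x^2+b\Big((1-x)^2-\frac23\Big)
\]
is affine in $b$. It is non-negative at $b=0$, and it equals $\frac32(x-\frac13)^2$ at $b=\frac12$. So it is non-negative. To obtain \eqref{AB}, note that $\frac34w+b(\frac23-w)-\frac13$ is increasing in $b$. It equals $\frac w4$ at $b=\frac12$, and it equals $\frac{12w^2-9w+2}{12w}>0$ at $b=\frac{1-w}{4w}$.

\emph{Case 3: $w<\frac23$, $x<0$ and $b<\frac12$.} Now $r<1$, so $wr<1$ and
\[
b\geq\frac14\Big(\frac{r^{e_1}}w-1\Big)\geq\frac14\Big(\frac rw-1\Big).
\]
By \eqref{id} and $1-x^2\geq\frac23$, we have $S\geq\frac w3Q+\frac{(1-w)^2}{6w}$. This gives \eqref{AB}, because
\[
\frac w2+\frac{(1-w)^2}{6w}-\frac13=\frac{(1-2w)^2}{6w}\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
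Choose $\vt\in(1/\Sigma,1)$ so close to one that $\vt\Lambda>H$, that $\vt\Lambda>H_0$ in case $\Lambda>H_0$, and that \eqref{form} remains positive definite when $\sigma_1,\sigma_2$ are replaced by $\vt\sigma_1,\vt\sigma_2$. Put
\[
\mathcal N^2=\int\chi^2\big(\zeta^2+|\nabla f|^2+|\nabla g|^2\big),\qquad\mathcal E^2=\int(\chi')^2\zeta^2,\qquad\Err=\mathcal E(\mathcal E+\mathcal N).
\]
All these quantities are finite. We shall prove
\begin{equation}\label{goal}
\int\chi^2\big(|\nabla f|^2+|\nabla g|^2\big)+\int_\partial\chi^2\zeta^2\leq C\Err.
\end{equation}
Then \eqref{poincare} with $w=\chi\zeta$ gives $\mathcal N^2\leq C\Err$. Hence $\mathcal N\leq C\mathcal E$, which implies \eqref{main}.

\medskip\noindent
\emph{Step 1. The equations.} Take $\Phi=e^{(\alpha-k)t}\Theta_\alpha\Psi$ in the first inequality of \eqref{sub}, where $\Psi\geq0$ has compact support. By \eqref{theta} and \eqref{singular},
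\begin{equation}\label{cyl}
\int\Theta_\alpha^2\big(\nabla U\cdot\nabla\Psi-(k-2\alpha)U_t\Psi\big)\leq\l(\alpha)\int_\partial(V^p-U)\Psi.
\end{equation}
Choose $\Psi=\chi^2U^q$. The weight does not depend on $t$, and $U^qU_t$ is a $t$-derivative. After an integration by parts, the drift term is therefore $O(\Err)$. So is the term containing $\chi\chi'$. Thus
\begin{equation}\label{eqU}
\sigma_1\int\chi^2\Theta_\alpha^2|\nabla f|^2\leq\Lambda\int_\partial\chi^2\big(U^qV^p-f^2\big)+C\Err.
\end{equation}
The function $V$ satisfies the analogue of \eqref{cyl}. With $\Psi=\chi^2V^p$ we obtain
\begin{equation}\label{eqV0}
\sigma_2\int\chi^2\Theta_\beta^2|\nabla g|^2\leq\Lambda\int_\partial\chi^2\big(U^qV^p-g^2\big)+C\Err.
\end{equation}

We also use $\Psi=\chi^2M(V)$, where $M(V)=(1+2b(V))V^p$. This locally Lipschitz function equals $V^p$ for $V\geq1$ and $2V^p$ for $V^{2s/\beta}\leq\frac13$. In between it equals $\frac12(V^p+V^{\alpha/\beta})$, and there
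\[
M'(V)\geq\frac12\Big(p+\frac\alpha\beta\Big)V^{p-1}=(1-\iota)pV^{p-1}.
\]
So $M'(V)\geq(1-\iota)pV^{p-1}$ almost everywhere, and $M(V)\leq2V^p$. The same computation now gives
\begin{equation}\label{eqV}
(1-\iota)\sigma_2\int\chi^2\Theta_\beta^2|\nabla g|^2\leq\Lambda\int_\partial\chi^2(1+2b(V))\big(U^qV^p-g^2\big)+C\Err.
\end{equation}

\medskip\noindent
\emph{Step 2. The case $\Lambda>H_0$.} Test \eqref{stab} with $\xi=e^{-kt/2}\Theta_{k/2}\chi\zeta$ and drop the first term. Note that $pq\,a_0^{q-1}b_0^{p-1}=\Lambda^2$ and $\zeta^2\geq fg$. Using \eqref{ground}, we find
\[
\vt\Lambda\int_\partial\chi^2U^qV^p\leq\int\chi^2\Theta_{k/2}^2|\nabla\zeta|^2+H_0\int_\partial\chi^2\zeta^2+C\Err.
\]
Add $\frac\vt2$ times \eqref{eqU} and \eqref{eqV0}. By \eqref{order} we have $\Theta_\alpha,\Theta_\beta\geq\Theta_{k/2}$, and $\frac{f^2+g^2}2\geq\zeta^2$. Hence
\[
\int\chi^2\Theta_{k/2}^2\Big(\frac{\vt\sigma_1}2|\nabla f|^2+\frac{\vt\sigma_2}2|\nabla g|^2-|\nabla\zeta|^2\Big)+(\vt\Lambda-H_0)\int_\partial\chi^2\zeta^2\leq C\Err.
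\]
By the choice of $\vt$, this proves \eqref{goal}.

\medskip\noindent
\emph{Step 3. Stability in the case $H<\Lambda\leq H_0$.} Now $\gamma>0$, and $\delta>4s$ by Lemma \ref{lem-const}. In particular $k\geq s(\ho+6)$. We also have
\[
H_1-\alpha(k-\alpha)=\delta(\delta-\gamma)>0,\qquad H_1-\beta(k-\beta)=\delta(\delta+\gamma)>0.
\]
So \eqref{order} gives
\begin{equation}\label{weights}
\Theta_\alpha\geq\Theta,\qquad\Theta_\beta\geq\Theta.
\end{equation}
Define $\eta=h+\gamma t+\log(qa_0^{q-1}/\Lambda)$. On the boundary of $\C$,
\[
e^{2st}\big(pv^{p-1}e^{-h}+qu^{q-1}e^h\big)=\Lambda\big(V^{p-1}e^{-\eta}+U^{q-1}e^\eta\big),
\]
and in $\C$ we have $|\nabla h|^2=|\nabla\eta|^2-2\gamma\eta_t+\gamma^2$. Test \eqref{stab} with $\xi=e^{-kt/2}\Theta\chi\zeta$. By \eqref{ground}, the right-hand side equals
\[
\int\Theta^2\Big(|\nabla(\chi\zeta)|^2+\frac{\gamma^2}4\chi^2\zeta^2\Big)+H\int_\partial\chi^2\zeta^2.
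\]
Hence $\chi\zeta\nabla\eta\in L^2(d\nu)$, the terms containing $\gamma^2$ cancel, and
\begin{multline}\label{stabcyl}
\int\chi^2\Theta^2\zeta^2\Big(\frac14|\nabla\eta|^2-\frac\gamma2\eta_t\Big)+\frac{\vt\Lambda}2\int_\partial\chi^2\zeta^2\big(V^{p-1}e^{-\eta}+U^{q-1}e^\eta\big)\\
\leq\int\chi^2\Theta^2|\nabla\zeta|^2+H\int_\partial\chi^2\zeta^2+C\Err.
\end{multline}
Here and below, integrands carrying the factor $\zeta$ are zero where $\zeta=0$.

\medskip\noindent
\emph{Step 4. The term containing $\eta_t$.} Let
\[
\e=\frac{\gamma^2}{4\tau H_1}\leq\frac{16\hg}{(\ho+6)^2-\hg^2}.
\]
From $\ho\geq2+\hg$ we get $\e\leq\frac{\hg}{\hg+4}\leq\frac13$. From $\hg\leq2$ we get $\e\leq\frac{16\hg}{(\ho+4)(\ho+8)}\leq\frac7{10}z$. Moreover $2\tau c^2=\frac12\hg z^2\leq\frac12z$. Therefore
\begin{equation}\label{eps}
\e\leq\frac13,\qquad 2\tau\leq\frac14,\qquad\e+2\tau c^2\leq\frac{6z}5.
\end{equation}
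Introduce the complex-valued function
\[
Z=Z_1+iZ_2=\chi\zeta\exp\Big(i\sqrt{\tau/\e}\,(\eta-c\log\zeta)\Big).
\]
It is continuous up to the boundary. It also belongs to $H^1(d\nu)$: replace the amplitude $\zeta$ by $(\zeta-\epsilon)_+$ and let $\epsilon\to0$, using $\chi\zeta\nabla\eta\in L^2$. We have
\begin{align*}
\e|\nabla Z|^2&=\e|\nabla(\chi\zeta)|^2+\tau\chi^2|\zeta\nabla\eta-c\nabla\zeta|^2,\\
Z_1\partial_tZ_2-Z_2\partial_tZ_1&=\sqrt{\tau/\e}\;\chi^2\big(\zeta^2\eta_t-c\,\zeta\zeta_t\big).
\end{align*}
Integrate the second identity against $\Theta^2$, and integrate by parts in $t$. Then apply Young's inequality, noting that $\gamma^2/(4\tau)=\e H_1$, and then \eqref{poincare} with $w=Z_2$:
\begin{align*}
\frac\gamma2\int\chi^2\Theta^2\zeta^2\eta_t
&\leq-\gamma\sqrt{\e/\tau}\int\Theta^2Z_2\,\partial_tZ_1+C\Err\\
&\leq\e\int\Theta^2|\nabla Z_1|^2+\e H_1\int\Theta^2Z_2^2+C\Err\\
&\leq\e\int\Theta^2|\nabla Z|^2+\e H\int_\partial Z_2^2+C\Err.
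\end{align*}
Put $P=\min\{\frac13,\tau(\eta-c\log\zeta)^2\}$. Since $\sin^2x\leq\min\{1,x^2\}$ and $\e\leq\frac13$, we have $\e Z_2^2\leq\chi^2\zeta^2P$. The formula for $|\nabla Z|^2$ and \eqref{eps} now give
\begin{equation}\label{phase}
\frac\gamma2\int\chi^2\Theta^2\zeta^2\eta_t\leq\int\chi^2\Theta^2\Big(\frac14\zeta^2|\nabla\eta|^2+\frac{6z}5|\nabla\zeta|^2\Big)+H\int_\partial\chi^2\zeta^2P+C\Err.
\end{equation}

\medskip\noindent
\emph{Step 5. Conclusion.} Add \eqref{stabcyl}, \eqref{phase}, and $\frac\vt2$ times \eqref{eqU} and \eqref{eqV}. The boundary terms with the factor $\vt\Lambda$ add up to the left-hand side of \eqref{alg}. By Lemma \ref{lem-alg} and \eqref{weights},
\begin{multline*}
\int\chi^2\Theta^2\Big(\frac{\vt\sigma_1}2|\nabla f|^2+\frac{\vt(1-\iota)\sigma_2}2|\nabla g|^2-\Big(1+\frac{6z}5\Big)|\nabla\zeta|^2\Big)\\
+(\vt\Lambda-H)\int_\partial\chi^2\zeta^2(1+P)\leq C\Err.
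\end{multline*}
By the choice of $\vt$, this proves \eqref{goal}.
\end{proof}

\section{Proof of the theorems}

\subsection{A bound for admissible pairs}

\begin{proposition}\label{prop-bound}
Assume \eqref{below}. There is $\vt=\vt(n,s,p,q)\in(0,1)$ such that every $\vt$-admissible pair in $B_1^+$ with $\int_{B_1^+}(u+v)\,dm\leq L$ satisfies
\[
u(0)+v(0)\leq C(n,s,p,q,L).
\]
\end{proposition}

\begin{proof}
Each additional horizontal variable increases $\delta$ by $\frac12$. If $\delta<1$, we add variables until $1\leq\delta<\frac32$. By Lemma \ref{lem-J}, condition \eqref{below} still holds. So we may assume that $\delta\geq1$ and $\Lambda>H$, and we take $\vt$ from Proposition \ref{prop-main}. Constants in this proof may depend on $L$.

\medskip\noindent
\emph{Step 1. Decay.} Let $|x_0|\leq\frac12$, and use logarithmic polar coordinates centered at $x_0$. Since $u$ and $v$ are bounded, $\zeta^2=O(e^{\omega t})$ as $t\to-\infty$. Hence $E(T)=\int_{\{t<T\}}\zeta^2d\nu$ is finite, and \eqref{main} extends to functions $\chi$ equal to one near $-\infty$. Choosing $\chi=\min\{1,(T+1-t)_+\}$, we get
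\[
E(T)\leq C\big(E(T+1)-E(T)\big)\quad\text{for }T\leq T_0:=-1-\log4.
\]
For $T=T_0$ the right-hand side is bounded, by Lemma \ref{lem-L2}. Iteration gives $E(T)\leq Ce^{\e_0T}$ for $T\leq T_0$, with $\e_0=\e_0(n,s,p,q)>0$. Recall that $dm=e^{(k+2)t}d\nu$ and $k+2>\omega$. It follows that
\begin{equation}\label{morrey}
r^{\omega-k-2}\int_{x_0+B_r^+}(u^{q+1}+v^{p+1})\,dm\leq Cr^{\e_0}\quad\text{for }r\leq\frac1{12}.
\end{equation}

\medskip\noindent
\emph{Step 2. Pointwise bound.} We select a point in the spirit of \cite{pqs}. Let
\[
M(x)=\max\{u(x,0)^{1/\alpha},v(x,0)^{1/\beta}\},
\]
and let $(\frac12-|x|)M(x)$ attain its maximum $K$ over $\overline{B_{1/2}}$ at $x_0$. It suffices to bound $K$, so suppose $K\geq6$. Then $M_0=M(x_0)\geq2K\geq12$, and $M\leq2M_0$ on $B(x_0,1/M_0)$. The pair
\[
\tilde u(X)=M_0^{-\alpha}u(x_0+X/M_0),\qquad\tilde v(X)=M_0^{-\beta}v(x_0+X/M_0)
\]
is admissible in $B_1^+$. It satisfies $\max\{\tilde u(0),\tilde v(0)\}=1$ and $\tilde u^q,\tilde v^p\leq C$ on $B_1$. By \eqref{morrey}, the $L^2(B_1^+,dm)$ norms of $\tilde u$ and $\tilde v$ are at most $CM_0^{-\e_1}$ for some $\e_1>0$.

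For every test function $\Phi$,
\begin{equation}\label{y2s}
\int\nabla(y^{2s})\cdot\nabla\Phi\,dm=-\frac{2s}{\kappa_s}\int\Phi(x,0)\,dx.
\end{equation}
So \eqref{mean} applies to $\tilde u+Cy^{2s}$ and $\tilde v+Cy^{2s}$, for a suitable $C$. For all $\rho\in(0,1)$ we obtain
\[
1\leq C\rho^{2s}+C\rho^{-(k+2)/2}M_0^{-\e_1}.
\]
Fixing $\rho$ small, we conclude that $2K\leq M_0\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By translation and scaling we may assume $x_0=0$ and $R=2$. The pair $(\overline u,\overline v)$ is admissible in $B_1^+$. The conclusion follows from Lemma \ref{lem-L1} and Proposition \ref{prop-bound}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{s-exist}
If \eqref{below} holds, let $R\to\infty$ in Theorem \ref{th2}.

Suppose now that $\delta>0$ and $\Lambda\leq H$. Let $\mathcal I$ be the Riesz potential $(-\Delta)^{-s}$, so that $u_*=\mathcal I(v_*^p)$ and $v_*=\mathcal I(u_*^q)$. Set
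\[
\phi_*=|x|^{-\alpha-\delta},\qquad\psi_*=\frac{H}{pb_0^{p-1}}|x|^{-\beta-\delta}.
\]
By \eqref{lambda},
\begin{equation}\label{super}
\mathcal I(pv_*^{p-1}\psi_*)=\phi_*,\qquad\mathcal I(qu_*^{q-1}\phi_*)=\frac{\Lambda^2}{H^2}\psi_*\leq\psi_*.
\end{equation}
In particular the singular solution is stable in $\B\setminus\{0\}$.

\medskip\noindent
\emph{Step 1. Approximate solutions.} For $0<r\leq1$ consider
\begin{equation}\label{fix}
u=\mathcal I\big(1_{B_1}v^p+r1_{B_1^c}v_*^p\big),\qquad v=\mathcal I\big(1_{B_1}u^q+r1_{B_1^c}u_*^q\big).
\end{equation}
The right-hand side preserves order, and $(u_*,v_*)$ is a supersolution. If $r<1$, a sufficiently fine mollification of $(u_*,v_*)$ is a bounded supersolution. Indeed, the mollification of $v_*^p$ dominates the $p$-th power of the mollification of $v_*$, by Jensen's inequality. It also dominates $rv_*^p$ outside $B_1$. The same is true for $u_*^q$. Iterating from $(0,0)$, we obtain bounded, continuous, radial solutions $(u_r,v_r)\leq(u_*,v_*)$, increasing in $r\in(0,1)$.

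We claim that they are not uniformly bounded. Otherwise they converge as $r\uparrow1$ to a bounded solution $(u_1,v_1)$ of \eqref{fix} with $r=1$. By convexity, the non-negative functions $w_1=u_*-u_1$ and $w_2=v_*-v_1$ satisfy
\[
w_1\leq\mathcal I(1_{B_1}pv_*^{p-1}w_2),\qquad w_2\leq\mathcal I(1_{B_1}qu_*^{q-1}w_1).
\]
The quotients $w_1/\phi_*$ and $w_2/\psi_*$ are positive near the origin and tend to zero there. Let $A\in(0,\infty)$ be the larger of their suprema over $B_1\setminus\{0\}$. The part of the potentials in \eqref{super} coming from $B_1^c$ is bounded below on $B_1$ by some $c_1>0$. Hence
\[
w_1\leq A(\phi_*-c_1),\qquad w_2\leq A(\psi_*-c_1)\quad\text{in }B_1.
\]
Both suprema are then smaller than $A$, a contradiction.

\medskip\noindent
\emph{Step 2. Passage to the limit.} By Step 1,
\[
M_r=\max_{\B}\max\{u_r^{1/\alpha},v_r^{1/\beta}\}\to\infty\quad\text{as }r\uparrow1.
\]
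Since $(u_r,v_r)\leq(u_*,v_*)$, this maximum is attained within distance $C/M_r$ of the origin. The functions $M_r^{-\alpha}u_r(x/M_r)$ and $M_r^{-\beta}v_r(x/M_r)$ are bounded by one and by $(u_*,v_*)$. They are Riesz potentials of functions that are bounded by one on $B_{M_r}$ and dominated by $v_*^p$ and $u_*^q$. So they are locally equicontinuous. Along a sequence they converge to a non-zero bounded radial pair $(u,v)\leq(u_*,v_*)$. By dominated convergence, $u=\mathcal I(v^p)$ and $v=\mathcal I(u^q)$. Thus $u$ and $v$ are positive, and they are smooth by the usual bootstrap argument.

\medskip\noindent
\emph{Step 3. Stability.} Starting from $(\phi_0,\psi_0)=(\phi_*,\psi_*)$, define
\[
\phi_{j+1}=\mathcal I(pv^{p-1}\psi_j),\qquad\psi_{j+1}=\mathcal I(qu^{q-1}\phi_j).
\]
By \eqref{super} and $(u,v)\leq(u_*,v_*)$, these positive functions are non-increasing in $j$. The coefficients are smooth, so each step gains $2s$ orders of local regularity. For large $j$ the pair $(\phi_j,\psi_j)$ is therefore of class $C^2$. It satisfies \eqref{stable} in $\B$, by the monotonicity in $j$. \qed

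\subsection{Proof of Theorem \ref{th3}}
Let $\mu^*/2\leq\mu<\mu^*$ and write $(u,v)=(u_\mu,v_\mu)$. Constants may now depend on $\Omega$ and $c_0$, but not on $\mu$.

Let $\varphi_1>0$ be the first Dirichlet eigenfunction of $\s$ in $\Omega$. Testing \eqref{dir} with $\varphi_1$, and using Jensen's inequality and $pq>1$, gives
\[
\int_\Omega\big((1+v)^p+(1+u)^q\big)\varphi_1\,dx\leq C.
\]
Both $\varphi_1$ and the solution of $\s w=1$ in $\Omega$ with zero exterior data are comparable to $\mathrm{dist}(x,\partial\Omega)^s$; see \cite{rs1}. Testing \eqref{dir} with $w$, we obtain
\begin{equation}\label{L1}
\|u\|_{L^1(\B)}+\|v\|_{L^1(\B)}\leq C.
\end{equation}

Take $\mu'\in(\mu,\mu^*)$. By convexity and the strong maximum principle, $\phi=u_{\mu'}-u$ and $\psi=v_{\mu'}-v$ satisfy the hypotheses of Lemma \ref{lem-picone} with
\begin{equation}\label{pot}
A=\mu p(1+v)^{p-1},\qquad B=c_0\mu q(1+u)^{q-1}.
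\end{equation}

Let $\vt$ be given by Proposition \ref{prop-bound}. Choose $C_1$ such that $(2+x)^l\leq\vt^{-1}x^l+C_1$ for $x\geq0$ and $l\in\{p,q\}$. Then fix $\rho>0$ with
\[
\frac{2s}{\kappa_s\rho^{2s}}\geq C_1\mu^*\max\{1,c_0\}.
\]
Given any point of $\Omega$, which we take as the origin, define in $B_\rho^+$
\[
W_1=\overline u-1+(y/\rho)^{2s},\qquad W_2=\overline v-1+(y/\rho)^{2s},\qquad u_1=(W_1)_+,\qquad v_1=(W_2)_+.
\]
Since $u,v\in H^s(\B)\cap C(\B)$, these functions are continuous and belong to $H^1(B_\rho^+,dm)$. On $B_\rho$ we have $u_1=(u-1)_+$ and $v_1=(v-1)_+$, and both vanish near $B_\rho\setminus\Omega$.

Let $\Phi\geq0$ be a test function on $B_\rho^+$. The trace of $\Phi\min\{u_1/\epsilon,1\}$ has compact support in $\Omega$, so we may use this function in \eqref{ext} and \eqref{y2s}. We use $1+v\leq2+v_1$, discard the non-negative term containing $\Phi|\nabla W_1|^2$, and let $\epsilon\to0$. Arguing in the same way for $v_1$, we obtain
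\[
\int\nabla u_1\cdot\nabla\Phi\,dm\leq\frac\mu\vt\int v_1^p\Phi\,dx,\qquad\int\nabla v_1\cdot\nabla\Phi\,dm\leq\frac{c_0\mu}\vt\int u_1^q\Phi\,dx.
\]

Define $d_1,d_2>0$ by $d_2^p=d_1\mu/\vt$ and $d_1^q=d_2c_0\mu/\vt$. This is possible because $pq>1$, and $d_1,d_2$ stay in a compact subset of $(0,\infty)$. The pair $(d_1u_1,d_2v_1)$ satisfies \eqref{sub}. By \eqref{pot},
\[
A\geq\vt\frac{d_2}{d_1}\,p(d_2v_1)^{p-1},\qquad B\geq\vt\frac{d_1}{d_2}\,q(d_1u_1)^{q-1}\quad\text{in }B_\rho\cap\Omega.
\]
So Lemma \ref{lem-picone} gives \eqref{stab} with $h=\log(d_1\overline\phi/(d_2\overline\psi))$. Thus $(d_1u_1,d_2v_1)$ is $\vt$-admissible in $B_\rho^+$. Its $L^1(dm)$ norm is bounded by \eqref{L1}, since $u_1\leq\overline u$ and $v_1\leq\overline v$ there.

After scaling, Proposition \ref{prop-bound} gives $u(0)+v(0)\leq C$. The constant depends neither on the chosen point nor on $\mu$, and the theorem follows. \qed

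\end{document}
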